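# Short proofs of Barwick's theorems on operator categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick proved that, over any perfect operator category, quasioperads in the style of Lurie are equivalent to complete Segal operads. We give a short proof by showing that both models are restrictions of the same presheaves on one ordinary category. We also prove directly his theorem that $\mathbf O^{(n)}$-algebras are $E_n$-algebras, without the Boardman–Vogt tensor product or the additivity theorem.

## 1. Introduction

### The theorems

An *operator category* is an essentially small category $\Phi$ with finite hom-sets, a terminal object $1$, and a fibre $J_i$ for every map $J\to I$ and every point $i\in|I|:=\Phi(1,I)$. A *perfect* operator category has a *Leinster category* $\Lambda=\Lambda(\Phi)$. This has the same objects as $\Phi$ and a class of *inert* maps, among them the projections $\rho_i\colon I\to1$. We recall these notions in §2.

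Barwick [Bar] defines two kinds of operads over $\Phi$. We state his definitions invariantly. All presheaves take values in spaces.

A **$\Phi$-quasioperad** is a functor of ∞-categories $X\to\Lambda$ such that:

- **(Q1)** Every inert $\alpha\colon J\to I$ has a cocartesian lift $x\to\alpha_!x$ at every $x\in X_J$.
- **(Q2)** For $\phi\colon J\to I$, $x\in X_J$ and $y\in X_I$, the map $\operatorname{Map}_\phi(x,y)\to\prod_{i\in|I|}\operatorname{Map}_{\rho_i\phi}(x,\rho_{i!}y)$ is an equivalence.
- **(Q3)** The functor $(\rho_{i!})_i\colon X_I\to\prod_{i\in|I|}X_1$ is an equivalence.

Morphisms are functors over $\Lambda$ that preserve the lifts in (Q1).

Let $\Delta_\Phi$ be the category of sequences $\sigma\colon[m]\to\Phi$. A morphism $\tau\to\sigma$ is a map $\eta\colon[k]\to[m]$ with a transformation $\tau\Rightarrow\sigma\eta$ whose components are composites of fibre inclusions and whose naturality squares are pullbacks. A **complete Segal $\Phi$-operad** is a presheaf $W$ on $\Delta_\Phi$ such that:

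- **(S1)** $W(\sigma)\to\prod_{i\in|\sigma_m|}W\big((\sigma_0)_i\to\dots\to(\sigma_m)_i\big)$ is an equivalence.
- **(S2)** The Segal map $W(\sigma)\to W(\sigma_0\to\sigma_1)\times_{W(\sigma_1)}\dots\times_{W(\sigma_{m-1})}W(\sigma_{m-1}\to\sigma_m)$ is an equivalence.
- **(S3)** The Segal space $W(1=\dots=1)$ is complete.

We prove both headline results of [Bar]. The first is the result called the main theorem in its §10. The second is the theorem displayed in its introduction, in the precise form of its §11.

**Theorem A.** *For every perfect operator category $\Phi$, the ∞-categories of $\Phi$-quasioperads and of complete Segal $\Phi$-operads are equivalent. The equivalence is given by Barwick's functors $P^\otimes$ and $C$. It commutes with pullback along operator morphisms and identifies the ∞-categories of algebras.*

Let $\mathbf O^{(n)}$ be the $n$-fold wreath product of the category $\mathbf O$ of finite linear orders. An *$\mathbf O^{(n)}$-algebra* in an ∞-operad $Z\to\mathrm{Fin}_*$ is a functor $\Lambda(\mathbf O^{(n)})\to Z$ over $\mathrm{Fin}_*$ that preserves inert maps.

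**Theorem B.** *Let $n\ge1$.*

1. *The operator category $\mathbf O^{(n)}$ is perfect, and $\Lambda(\mathbf O^{(n)})\simeq\Theta_n^{\mathrm{op}}$.*
2. *There is an $\mathbf O^{(n)}$-algebra $f\colon\Theta_n^{\mathrm{op}}\to E_n^\otimes$ such that $f^*\colon\operatorname{Alg}_{E_n}(Z)\to\operatorname{Alg}_{\mathbf O^{(n)}}(Z)$ is an equivalence for every ∞-operad $Z$. Thus $E_n$ is the symmetrization of the terminal $\mathbf O^{(n)}$-operad, in either model.*
3. *If $Z$ is an ∞-category with finite products, then $f^*$ identifies $E_n$-monoids in $Z$ with the functors $A\colon\Theta_n^{\mathrm{op}}\to Z$ for which the projections give $A(I)\simeq A(1)^{|I|}$.*

### Earlier proofs

For Theorem A, Barwick builds $P^\otimes$ and $C$ separately from twisted arrow categories. He checks that they preserve fibrant objects in two model structures, and compares their composite with the identity. Haugseng and Kock [HK] gave a simpler proof for symmetric operads, using monoidal envelopes. They note that it also works for $\mathbf O$, but not for general $\Phi$.

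Kern [Ker] studied a similar comparison for a class of algebraic patterns. Blom, Loubaton and Ruit [BLR, Theorem D] proved one for all algebraic patterns. Their theorem is more general than Theorem A, which follows from it by passing from trees to $\Delta_\Phi$. Their proof first translates the problem into double ∞-categories, using Juran's equivalence between factorization systems and factorization double ∞-categories.

For Theorem B, Barwick identifies the terminal operad over a wreath product with a Boardman–Vogt tensor product. He then invokes Dunn–Lurie additivity [HA, 5.1.2.2]. Batanin [Bat] had proved a strict analogue using compactified configuration spaces.

### What is new

The theorems are Barwick's, and the contribution here is the proofs.

For Theorem A we use the category of *all* chains in $\Lambda$, with inert transformations between them. It contains the simplex category of $\Lambda$ as a wide subcategory and the category of trees as a full subcategory. The comparison is therefore a pair of restriction functors. The first is inverted by a triangle identity, and the second by a finite product formula. No model structure, envelope or theory of double ∞-categories is needed.

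For Theorem B we write down $f$ and compute right Kan extension along it. One contraction by straight lines and two applications of the nerve theorem replace both the wreath product theorem and additivity.

Several ingredients have precedents:

- The categories $F\sigma$ of §3 are marked versions of free fibrations [GHN].
- The forest of a chain of pointed sets appears in [HHM], and the reduction to trees in [CHH].
- The open sets of §6 and their contraction are variants of Berger's cells [Ber1]; see also [BFSV, BM].
- The tower of a configuration describes its Fox–Neuwirth cell, as in [Bat, AH].
- The Kan extension in §7 follows the method of the approximation theorems of Lurie [HA, §2.3.3] and Harpaz [Har]. We do not use those theorems.
- For $\Theta_n$ see [Joy, Ber2].

### Results used

We use no result of [Bar]. Beyond basic ∞-category theory, including Quillen's Theorem A, we use three standard facts. The third is needed only for Theorem B.

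**(I)** The nerve identifies ∞-categories with complete Segal spaces [Rez, JT]. A Segal space $X$ is complete when $X_0\to\operatorname{Map}(\mathrm{Eq},X)$ is an equivalence. Here $\mathrm{Eq}$ is $\Delta^3$ with each of the edges $02$ and $13$ collapsed.

**(II)** Let $p\colon Z\to B$ and $M\to B$ be functors, and let $M^0\subset M$ be a full subcategory. Restriction identifies the functors $M\to Z$ over $B$ that are $p$-left Kan extended from $M^0$ with the functors $M^0\to Z$ over $B$ for which the pointwise $p$-colimits exist [HTT, 4.3.2.15]. The dual statement also holds. A $p$-colimit of a single object is a cocartesian arrow. The $p$-limits of a diagram are unchanged by restriction along an initial functor, or to a full subcategory from which it is $p$-right Kan extended [HTT, §4.3.1 and 4.3.2.7].

**(III)** *Nerve theorem* [HA, A.3.1]. Let $U$ be a functor from a small category to the open subsets of a space $X$. Suppose that for each $x\in X$ the full subcategory $\{i: x\in U(i)\}$ is weakly contractible. Then $\operatorname{hocolim}U\to X$ is a weak equivalence.

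## 2. The Leinster category

An operator category $\Phi$ is *perfect* if two conditions hold.

- There is a point $t\colon1\to\Omega$ such that each point $i\colon 1\to I$ is the fibre over $t$ of a unique map $\chi_i\colon I\to\Omega$.
- The functor $\Phi_{/\Omega}\to\Phi$, $\chi\mapsto\chi^{-1}(t)$, has a right adjoint $I\mapsto(e_I\colon TI\to\Omega)$.

The fibre functor also has the fully faithful left adjoint $J\mapsto(J\to1\to\Omega)$. Its right adjoint is therefore fully faithful, so $e_I^{-1}(t)=I$. The adjunction now reads:

$$\text{a map }\phi\colon J\to TI\text{ is a pair }\big(\chi\colon J\to\Omega,\ \ \bar\phi\colon\chi^{-1}(t)\to I\big).\tag{2.1}$$

Here $\chi=e_I\phi$, and we put $D_\phi:=\chi^{-1}(t)=\phi^{-1}(I)$. In particular $T1=\Omega$. For $g\colon J\to I$ we have $Tg=(e_J,g)$, so $(Tg)^{-1}(I)=J$.

For each $k\ge0$ there is a unique natural transformation $\mu^k\colon T^k\to T$ such that $(\mu_I^k)^{-1}(I)=I$ and $\mu^k_I$ is the identity on $I$. Indeed, $\mu^k_1$ must classify the point $1\subset T^k1$. Naturality then forces $\mu^k_I=(\mu^k_1\circ T^k(I\to1),\mathrm{id}_I)$, and this formula is natural by (2.1). Barwick's monad is $(T,\mu^0,\mu^2)$. The monad laws hold because both sides of each have the property that characterizes $\mu^1$ or $\mu^3$.

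The category $\Lambda$ is the Kleisli category of $T$. A morphism $\phi\colon J\to I$ of $\Lambda$ has an underlying partial map $J\supset D_\phi\to I$. Pulling back $I$ along the three factors of $\mu^2\circ T\phi\circ\psi$ shows that these compose as partial maps do. Taking points thus gives a functor from $\Lambda$ to $\mathrm{Fin}_*$, which we view as the category of finite sets and partial functions. We write $J_i=\bar\phi^{-1}(i)$.

Call $\phi$ *inert* if $\bar\phi$ is invertible, and *active* if $D_\phi=J$. Both classes contain the isomorphisms and are closed under composition. The active maps form a copy of $\Phi$, and $g\circ(\chi,h)=(\chi,gh)$ for active $g$. Hence $\phi=\bar\phi\circ(\chi,\mathrm{id})$ is the only inert–active factorization of $\phi$, up to unique isomorphism. So the two classes form an orthogonal factorization system. Finally, the inert maps $I\to1$ are exactly the maps $\rho_i=(\chi_i,\mathrm{id})$.

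## 3. Cocartesian lifts as extra functoriality

A *chain* of length $m$ is a functor $\sigma\colon[m]\to\Lambda$. Let $\mathcal C$ be the category of chains in which a morphism $\tau\to\sigma$ is a pair

$$\eta\colon[k]\to[m],\qquad a\colon\sigma\eta\Rightarrow\tau\ \text{ with inert components.}$$

Let $j\colon\mathcal C_0\subset\mathcal C$ be the wide subcategory where $a$ is invertible. A presheaf $Y$ on either category is *Segal* if it satisfies (S2) for all chains. It is *complete Segal* if moreover each Segal space $Y(I=\dots=I)$ is complete.

The category $\mathcal C_0$ is the category of simplices of the complete Segal space of $\Lambda$. So presheaves on $\mathcal C_0$ are simplicial spaces over $\Lambda$. Since $\Lambda$ is itself Segal and complete, both conditions can be checked fibrewise over it. By (I), complete Segal presheaves on $\mathcal C_0$ are thus the same as ∞-categories $X$ over $\Lambda$, with $X(\sigma)$ the space of lifts of $\sigma$.

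Let $\mathrm{Cat}^{\mathrm{int}}_{/\Lambda}$ consist of the ∞-categories over $\Lambda$ that satisfy (Q1), and the functors that preserve those lifts.

**Proposition 3.1.** *Restriction $j^*$ is an equivalence from complete Segal presheaves on $\mathcal C$ to $\mathrm{Cat}^{\mathrm{int}}_{/\Lambda}$.*

*Proof. Step 1: $j^*$ lands in $\mathrm{Cat}^{\mathrm{int}}_{/\Lambda}$.* Let $Y$ be complete Segal and put $X=j^*Y$. An inert transformation $a\colon\sigma\Rightarrow\tau$ gives maps $Y(\sigma\eta)\to Y(\tau\eta)$, natural in $\eta$. These form a functor $a_!\colon\sigma^*X\to\tau^*X$ over $[m]$. The construction respects composition of transformations and restriction to subchains.

For inert $\alpha\colon J\to I$ and $x\in X_J$, define an arrow over $\alpha$ by

$$\ell_x=(\mathrm{id},\alpha)_!(\mathrm{id}_x)\colon x\to\alpha_!x.$$

For $\phi\colon I\to K$ and $z\in X_K$, we claim that

$$-\circ\ell_x\colon\operatorname{Map}_\phi(\alpha_!x,z)\to\operatorname{Map}_{\phi\alpha}(x,z)$$

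has inverse $(\alpha,\mathrm{id})_!$. Apply the functor $(\mathrm{id},\alpha,\mathrm{id})_!$ to the composite $g\circ\mathrm{id}_x$, and the functor $(\alpha,\mathrm{id},\mathrm{id})_!$ to the composite $h\circ\ell_x$. This gives, naturally in $g$ and $h$,

$$(\alpha,\mathrm{id})_!(g)\circ\ell_x\simeq g,\qquad(\alpha,\mathrm{id})_!(h\circ\ell_x)\simeq h\circ(\alpha,\alpha)_!(\mathrm{id}_x)\simeq h.$$

So $\ell_x$ is cocartesian. Maps of presheaves on $\mathcal C$ preserve the arrows $\ell_x$.

*Step 2: a functor in the other direction.* For a chain $\sigma$, let $F\sigma$ be the full subcategory of the comma category $\sigma\downarrow\Lambda$ on the pairs $(r,\alpha\colon\sigma_r\to I)$ with $\alpha$ inert. The projection $F\sigma\to\Lambda$ is an isofibration. The lifts of a chain $\tau$ to $F\sigma$ form the discrete groupoid $\mathcal C(\tau,\sigma)$. Thus $F\sigma=j^*\mathcal C(-,\sigma)$, and the right adjoint of $j^*$ satisfies

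$$(j_*X)(\sigma)=\operatorname{Map}_{/\Lambda}(F\sigma,X).$$

The counit is restriction to the full subcategory $[m]\subset F\sigma$ of objects $(r,\mathrm{id})$.

For $X\in\mathrm{Cat}^{\mathrm{int}}_{/\Lambda}$, let $NX(\sigma)\subset j_*X(\sigma)$ consist of the components of those functors that send every arrow $(r,\mathrm{id})\to(r,\alpha)$ to a cocartesian arrow. By cancellation, such functors do the same to $(r,\alpha)\to(r,\beta\alpha)$ for every inert $\beta$. Hence $NX$ is a subpresheaf of $j_*X$, and it is functorial in $X$.

The arrow $(r,\mathrm{id})\to(r,\alpha)$ is terminal among arrows from $[m]$ to $(r,\alpha)$. So $NX(\sigma)$ consists exactly of the relative left Kan extensions from $[m]$, and these exist by (Q1). By (II), the counit restricts to an equivalence $j^*NX\simeq X$. In particular $NX$ is complete Segal.

*Step 3: the unit.* The unit $Y\to j_*j^*Y$ sends $y\in Y(\sigma)$ to a functor that carries $(r,\mathrm{id})\to(r,\alpha)$ to $\ell_{y_r}$. By Step 1 it factors through $Nj^*Y$. The composite

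$$j^*Y\to j^*Nj^*Y\xrightarrow{\ \simeq\ }j^*Y$$

is the identity, by the triangle identity. Since $j$ is bijective on objects, $j^*$ is conservative. Hence $Y\to Nj^*Y$ is an equivalence. ∎

## 4. Proof of Theorem A

### Trees

A *tree* is a chain of active maps that ends at a terminal object. Let $\mathcal T\subset\mathcal C$ be the full subcategory of trees.

A morphism $(\eta,a)\colon\tau\to\sigma$ from a tree of length $k$ has $a_k=\rho_i$ for a unique $i\in|\sigma_{\eta(k)}|$. Conversely, **each pair $(\eta,i)$ comes from a tree over $\sigma$, unique up to unique isomorphism.** Indeed, $\sigma_{\eta(q)}\to\tau_q\to1$ must be the inert–active factorization of

$$\sigma_{\eta(q)}\to\sigma_{\eta(k)}\xrightarrow{\rho_i}1.$$

Orthogonality then supplies unique compatible maps $\tau_q\to\tau_{q+1}$, which are active by cancellation.

Follow a point of $\sigma_q$ along the partial functions $|\sigma_q|\to|\sigma_{q+1}|\to\cdots$ for as long as they are defined. The last point reached, say $v\in|\sigma_r|$, is its *root*. Let $\sigma^v\to\sigma$ be the tree given by the pair $([r]\subset[m],v)$. The points of $\sigma^v_q$ are the points of $\sigma_q$ with root $v$. So each pair for $\sigma$ comes from exactly one pair for exactly one $\sigma^v$. Writing $h_\sigma=\mathcal C(-,\sigma)|_{\mathcal T}$, we obtain

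$$h_\sigma=\coprod_{v\text{ a root}}h_{\sigma^v},\qquad\text{hence}\qquad RW(\sigma)=\prod_{v\text{ a root}}W(\sigma^v).\tag{4.1}$$

Here $R$ is right Kan extension of presheaves from $\mathcal T$ to $\mathcal C$. It is fully faithful.

For a vertex or edge $Q\subset[m]$, the subpresheaf $h_{\sigma|Q}\subset h_\sigma$ consists of the morphisms for which $\eta$ lands in $Q$. So (4.1) also decomposes the spine of $\sigma$ into the spines of the trees $\sigma^v$. Therefore

$$\text{the Segal map of }RW\text{ at }\sigma\text{ is the product of its Segal maps at the }\sigma^v.\tag{4.2}$$

### Complete Segal operads

The objects of $\Delta_\Phi$ are the active chains. In an inert transformation between active chains, the underlying partial maps are inverse to fibre inclusions, and naturality implies that these inclusions form pullback squares. This defines a functor from the full subcategory of active chains to $\Delta_\Phi$.

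This functor is bijective on morphisms out of trees. Indeed, trees over $\sigma$ in $\Delta_\Phi$ are also classified by pairs $(\eta,i)$, by taking fibres over $i$. Thus $\mathcal T$ is a full subcategory of $\Delta_\Phi$ too, and right Kan extension to $\Delta_\Phi$ is again given by (4.1).

The roots of an active chain are the points of $\sigma_m$. So (S1) says precisely that a presheaf on $\Delta_\Phi$ is right Kan extended from a presheaf $W$ on $\mathcal T$. By (4.2), condition (S2) then holds if and only if $RW$ is Segal on all chains. Since $RW(I=\dots=I)=W(1=\dots=1)^{|I|}$, condition (S3) holds if and only if $RW$ is complete.

Complete Segal $\Phi$-operads are therefore equivalent to the complete Segal presheaves on $\mathcal C$ that are right Kan extended from $\mathcal T$. By Proposition 3.1, the following lemma establishes the equivalence of Theorem A.

### Quasioperads

**Lemma 4.3.** *Let $Y$ be complete Segal on $\mathcal C$. The unit $Y\to Y':=R(Y|_{\mathcal T})$ is an equivalence if and only if $X=j^*Y$ satisfies (Q2) and (Q3).*

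*Proof.* The unit is always an equivalence on trees. Suppose it is one on chains of length at most $1$. Then $Y'$ satisfies the Segal condition at trees, hence everywhere by (4.2). So the unit is an equivalence everywhere. It remains to examine lengths $0$ and $1$.

In length $0$ the unit is the map of cores $X_I^\simeq\to\prod_iX_1^\simeq$. Assume that these maps are equivalences.

Let $\phi\colon J\to I$ be a chain of length $1$, and let $\alpha_i\colon J\to J_i$ be the inert part of $\rho_i\phi$. The unit is

$$Y(\phi)\to\prod_{i\in|I|}Y(J_i\to1)\times\prod_{|J|\setminus|D_\phi|}Y(1).$$

On fibres over $(x,y)\in Y(J)\times Y(I)\simeq Y'(J)\times Y'(I)$, it becomes

$$\operatorname{Map}_\phi(x,y)\to\prod_i\operatorname{Map}_{J_i\to1}(\alpha_{i!}x,\rho_{i!}y),\qquad g\mapsto\big((\alpha_i,\rho_i)_!g\big)_i.$$

We have $(\alpha_i,\rho_i)_!(g)\circ\ell_x\simeq\ell_y\circ g$, naturally in $g$, since this is the image of a commutative square in $F\phi$. As $\ell_x$ is cocartesian, the displayed map is identified with the map in (Q2).

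Finally, (Q2) for identity maps says that the functor in (Q3) is fully faithful. So, given (Q2), condition (Q3) is equivalent to the condition on cores. ∎

### The remaining assertions

*Naturality.* The equivalence is a zigzag of restrictions along $\mathcal C_0\subset\mathcal C\supset\mathcal T\subset\Delta_\Phi$. The functor of Leinster categories attached to an operator morphism, such as $\Lambda\to\mathrm{Fin}_*$, applies that morphism to underlying partial maps. It therefore induces a map of zigzags, and pullback commutes with the restrictions.

*Algebras.* Let $\pi$ denote the projection to $\Delta$. Barwick's simplicial space of $W'$-algebras in $W$ is $[k]\mapsto\operatorname{Map}(\pi^*\Delta^k\times W',W)$. Since $W$ is right Kan extended from $\mathcal T$, this can be computed on $\mathcal T$, and hence on $\mathcal C$. Let $X'$ and $X$ be the corresponding quasioperads. By Proposition 3.1 the result is $\operatorname{Map}([k]\times X',X)$ in $\mathrm{Cat}^{\mathrm{int}}_{/\Lambda}$, which is the nerve of the ∞-category of $X'$-algebras in $X$.

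*The functor $P^\otimes$.* Barwick defines the space of lifts of $\sigma$ to $P^\otimes W$ as $\lim_{q\le r}W(\sigma^{q,r})$. Here $\sigma^{q,r}$ is the sequence of domains of the partial maps from $\sigma_0,\dots,\sigma_q$ to $\sigma_r$. A pair $(\eta,i)$ with root in $|\sigma_s|$ lies in $h_{\sigma^{q,r}}\subset h_\sigma$ exactly when $[q,r]\subset[\eta(k),s]$. These intervals form a contractible poset. So $\operatorname{colim}h_{\sigma^{q,r}}\simeq h_\sigma$, and his limit is $RW(\sigma)$.

*The functor $C$.* Barwick defines $CX(\sigma)$ as the space of marked functors to $X$ from a poset of triples $(r\le s,\ i\in|\sigma_s|)$. The marked arrows are those that fix $r$. This poset is the disjoint union of the posets for the $\sigma^v$, so it suffices to consider trees. It maps to $F\sigma$ by $(r,s,i)\mapsto(r,\sigma_r\to(\sigma_r)_i)$, which gives $NX(\sigma)\to CX(\sigma)$. The argument of Step 2, applied to the subposet of triples $(r,m,*)$, identifies both sides with $X(\sigma)$.

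This completes the proof of Theorem A. ∎

## 5. Towers and disks

From now on $\Phi=\mathbf O^{(n)}$. Unwinding the wreath product, an object is a *tower* of finite sets $J^n\to\dots\to J^0=*$ with a linear order on each fibre. A morphism is a map of towers that is weakly increasing on fibres. We call the elements of $J^k$ vertices of level $k$, and speak of children, siblings and ancestors. The terminal tower is a single path, $|J|=J^n$, and fibres of morphisms are computed levelwise.

A finite *$n$-disk* [Joy] is a tower with nonempty fibres, in which a vertex of level $<n$ has just one child exactly when it is an *endpoint*. An endpoint is a vertex of positive level that is least or greatest among its siblings. Morphisms of disks preserve the least and greatest element of each fibre. By definition, disks form the category $\Theta_n^{\mathrm{op}}$.

*Proof of Theorem B(1).* Given a tower $I$, add a new least and a new greatest child to each vertex of level $<n$. Continue each new vertex by a single path to level $n$, and call the result $TI$.

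Put $\Omega=T1$. A map $J\to\Omega$ whose fibre is a given path must send each sibling of a vertex of that path to the new vertex on the same side. Its values on descendants are then forced, and this rule does define a map. So $\Omega$ classifies points.

Similarly, suppose given $\chi\colon J\to\Omega$ and $g\colon\chi^{-1}(t)\to I$. A vertex outside $\chi^{-1}(t)$ whose parent $v$ is inside must go to the new child of $g(v)$ on the side that $\chi$ dictates. Again descendants are forced. This proves (2.1), so $\mathbf O^{(n)}$ is perfect.

Each $TI$ is a disk, and every disk has this form: take $I$ to be the complement of its endpoints. A map of towers from $I$ to a disk extends uniquely to a map of disks from $TI$. Thus $T$ is an essentially surjective left adjoint to the forgetful functor, so disks form the Kleisli category of the resulting monad. Its multiplication $TTI\to TI$ sends new vertices to endpoints. The preimage of $I$ is therefore $I$, so the multiplication is $\mu^2$. ∎

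## 6. Little cubes

A *box* is a product $c=c^1\times\dots\times c^n\subset[0,1]^n$ of closed intervals of positive length. Let $\mathbb E$ be the following topological category. Its objects are finite sets. A morphism $S\to S'$ is a partial function $g$ together with a box $c_a$ for each $a$ in its domain, where boxes in the same fibre of $g$ are disjoint. Composition is by rescaling and substitution.

This category presents $E_n^\otimes$. Allowing boxes to touch gives an equivalent category, as one sees by shrinking them. We lift inert maps of $\mathrm{Fin}_*$ to $\mathbb E$ by taking every box to be the whole cube.

For boxes $c,d$ and points $y,y'\in\mathbb R^n$, write

$$\begin{aligned}c\prec_kd&\iff c^k<d^k,\ \text{ or }c^l\cap d^l=\emptyset\text{ for some }l>k,\\ y\prec^ky'&\iff y^k<y'^k,\ \text{ or }y^l\ne y'^l\text{ for some }l<k.\end{aligned}$$

Here $c^k<d^k$ means that the first interval lies strictly to the left of the second.

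Let $\Gamma\subset S\times S\times\{1,\dots,n\}$. Let $U(\Gamma)$ be the space of families of boxes $(c_a)_{a\in S}$ with $c_a\prec_kc_b$ for all $(a,b,k)\in\Gamma$. Define $V(\Gamma)\subset(\mathbb R^n)^S$ in the same way, using $\prec^k$. Both are defined by open conditions.

**Lemma 6.1.** *Suppose some $z\in(\mathbb R^n)^S$ has $z_a^k<z_b^k$ for all $(a,b,k)\in\Gamma$. Then $U(\Gamma)$ and $V(\Gamma)$ are contractible.*

*Proof.* For $U(\Gamma)$, rescale $z$ into the open unit cube and thicken its points to small boxes. Move the first intervals of all boxes linearly to those of $z$, then the second intervals, and so on.

Fix $(a,b,k)\in\Gamma$. The stages before the $k$th do not affect the relation $c_a\prec_kc_b$. During stage $k$, either a later coordinate still separates the two boxes, or $c_a^k<c_b^k$ holds at both ends of the motion and hence throughout. After stage $k$ this inequality holds permanently.

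For $V(\Gamma)$, move the coordinates in the opposite order. ∎

For distinct points $a,b$ of a tower $J$, write $a<_kb$ if their paths first differ at level $k$ and that of $a$ is smaller there. Let $U(J)$ and $V(J)$ be the spaces defined by these triples. They are contractible: take $z=z(J)$, where $z(J)_a^k\in\mathbb Z$ is the position among its siblings of the level $k$ vertex on the path of $a$.

**The functor $f$.** For $\phi\colon J\to I$ in $\Lambda$, put

$$U(\phi)=\prod_{i\in|I|}U(J_i).$$

This is an open subset of $\mathbb E(|J|,|I|)$ lying over $|\phi|$. Let $\tilde\Lambda$ be the topological category whose objects are towers and whose morphisms are pairs $(\phi,c\in U(\phi))$.

To see that these compose, take $(\psi,d)\colon K\to J$ and $(\phi,c)\colon J\to I$. Let $a<_kb$ be points of $K$ with the same image in $I$.

- If $\psi a=\psi b$, their boxes in the composite are the images of $d_a\prec_kd_b$ under a single rescaling.
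- Otherwise their boxes lie in $c_{\psi a}$ and $c_{\psi b}$. Since $\bar\psi$ is a map of towers, either $\psi a<_k\psi b$, or the paths of these points first differ at a level $l>k$. In both cases $c_{\psi a}\prec_kc_{\psi b}$, and this relation passes to smaller boxes.

By Lemma 6.1, $\tilde\Lambda\to\Lambda$ is an equivalence of ∞-categories. Let $f\colon\Lambda\simeq\tilde\Lambda\to\mathbb E$ be the other projection. It lies over $\mathrm{Fin}_*$ and preserves inert maps.

For a finite set $S$, let $\mathcal K_S$ be the ordinary category of towers $J$ equipped with an inclusion $|J|\subset S$. We view this inclusion as an inert map $S\to|J|$. The morphisms are the maps of $\Lambda$ that commute with these inert maps. They lie over inert maps, so whole cubes give a functor $\mathcal K_S\to\tilde\Lambda$ and a functor $\mathcal K_S\to S\downarrow f$.

**Lemma 6.2.** *The functor $\mathcal K_S\to S\downarrow f$ is initial.*

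*Proof.* By Quillen's Theorem A, we must show that

$$\operatorname*{hocolim}_{J\in\mathcal K_S^{\mathrm{op}}}\tilde\Lambda(J,I)\to\mathbb E(S,|I|)$$

is a weak equivalence for each $I$, since its homotopy fibres are the classifying spaces of the relevant comma categories. The source is the homotopy colimit of the open sets $U(\phi)\subset\mathbb E(S,|I|)$, indexed by pairs $(J\in\mathcal K_S,\ \phi\colon J\to I)$. The transition maps are the inclusions $U(\phi)\subset U(\phi\psi)$.

Fix $(g,c)\in\mathbb E(S,|I|)$. By (III), it suffices to show that the pairs with $(g,c)\in U(\phi)$ form a weakly contractible category. Replacing $\phi$ by its active part does not change $U(\phi)$. It reflects this category onto the full subcategory $\mathcal L$ where $\phi$ is active. There $|J|$ is the domain of $g$, so we may assume that this domain is $S$.

An object of $\mathcal L$ is now a tower $J$ with $|J|=S$ and a map of towers $J\to I$ extending $g$, such that

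$$a<_kb\text{ in }J\text{ and }ga=gb\quad\Longrightarrow\quad c_a\prec_kc_b.\tag{6.3}$$

Morphisms are maps of towers over $I$ that are the identity on $S$.

An injection $y\colon S\to\mathbb R^n$ defines a tower $J(y)$ with points $S$. Its level $k\geq 1$ is the image of $S$ in the first $k$ coordinates, with siblings ordered by the $k$th. A function $h\colon S\to|K|$ has at most one extension to a map of towers $J(y)\to K$. It has one exactly when

$$ha<_khb\quad\Longrightarrow\quad y_a\prec^ky_b,\tag{6.4}$$

because this says that the induced maps on levels are well defined and weakly increasing on fibres.

Let $\Gamma$ consist of the triples $(a,b,k)$ of the following two kinds:

- $ga<_kgb$;
- $ga=gb$, the last coordinate in which $c_a$ and $c_b$ are disjoint is $k$, and $c_a^k<c_b^k$.

Lemma 6.1 applies with $z_a=z(I)_{ga}+\operatorname{centre}(c_a)$, so $V(\Gamma)$ is contractible. Every pair of distinct elements occurs in $\Gamma$ in some order, so every $y\in V(\Gamma)$ is injective.

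An injection $y$ lies in $V(\Gamma)$ exactly when $g$ extends to $J(y)$ and makes it an object of $\mathcal L$. For pairs with $ga\ne gb$, this is (6.4). For pairs with $ga=gb$, the condition from $\Gamma$ and condition (6.3) say the same thing. Namely, the first coordinate in which $y_a,y_b$ differ is at most the last in which $c_a,c_b$ are disjoint, and if these coordinates coincide then the two orders agree there.

For $J\in\mathcal L$, (6.4) shows that $V(J)$ consists of the $y$ for which $\mathrm{id}_S$ extends to a map $\psi\colon J(y)\to J$. For such $y$ we have $J(y)\in\mathcal L$, since $U(\phi)\subset U(\phi\psi)$. So $J\mapsto V(J)$ is a functor from $\mathcal L$ to the open subsets of $V(\Gamma)$. For each $y\in V(\Gamma)$, the category $\{J:y\in V(J)\}$ has the initial object $J(y)$. By (III) and Lemma 6.1, the classifying space of $\mathcal L$ is

$$B\mathcal L\simeq\operatorname*{hocolim}_{J\in\mathcal L}V(J)\simeq V(\Gamma)\simeq *.\qquad∎$$

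## 7. Proof of Theorem B(2) and B(3)

Let $p\colon Z\to B$ be either an ∞-operad, with $B=\mathrm{Fin}_*$, or an ∞-category with finite products, with $B=*$. Call a functor $A$ over $B$ from $\Lambda$ or $\mathbb E$ to $Z$ *multiplicative* if it sends each family of projections $(\rho_i)_i$ to a $p$-product, that is, a $p$-limit of a discrete diagram.

For $B=*$ this is the monoid condition. For an ∞-operad, the axioms say that these $p$-products exist and are exactly the families of inert arrows. So $A$ is multiplicative when all $A(\rho_i)$ are inert. In that case $A(\alpha)$ is inert for every inert $\alpha\colon J\to I$. Indeed, each $\rho_i\alpha$ is a projection, so $\alpha_!A(J)\to A(I)$ becomes invertible under every $\rho_{i!}$. Hence multiplicative functors are algebras.

We must therefore show that $f^*$ is an equivalence on multiplicative functors.

**Lemma 7.1.** *Let $A\colon\Lambda\to Z$ be multiplicative. Then $A|_{\mathcal K_S}$ has the same $p$-limits as its restriction to the discrete set of objects $(1,\{s\}\subset S)$, for $s\in S$.*

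*Proof.* Let $\mathcal K^1\subset\mathcal K_S$ be the full subcategory of towers with exactly one point. A map $1\to K$ in $\Lambda$ that is defined on the point of $1$ is active, so it is a point of $K$. Hence the objects $(1,\{s\})$ are initial in the components of $\mathcal K^1$. By (II), it remains to show that $A|_{\mathcal K_S}$ is $p$-right Kan extended from $\mathcal K^1$.

First, $A$ inverts every arrow of $\mathcal K^1$. For $K\in\mathcal K^1$, it inverts the projection $K\to1$ by multiplicativity. It therefore inverts the section $1\to K$, and then all arrows by two-out-of-three.

For $J\in\mathcal K_S$, the category $J\downarrow\mathcal K^1$ is the disjoint union, over $s\in|J|$, of the categories $\mathcal D_s$ of maps $\phi\colon J\to K$ with $|K|=\{s\}$. Factorization gives maps under $J$

$$K\longleftarrow D_\phi\xrightarrow{\ \rho_s\ }1.$$

These are natural in $\phi$, because the induced maps $D_\phi\to D_{\phi'}$ are inert and $D_\phi$ has only one inert map to $1$. So $\mathcal D_s$ is weakly contractible.

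A diagram of equivalences on a weakly contractible category is constant. The cone from $A(J)$ is therefore a $p$-limit exactly when its restriction to the objects $\rho_s\in\mathcal D_s$ is one. This holds by multiplicativity. ∎

Let $M$ be the topological category containing $\mathbb E$ and $\tilde\Lambda$ as disjoint full subcategories, with $M(S,I)=\mathbb E(S,|I|)$ and $M(I,S)=\emptyset$. The inclusion of $\mathbb E$ has a right adjoint $\hat f\colon M\to\mathbb E$ extending $f$, with counit $\varepsilon_I\colon|I|\to I$. Thus $\hat f$ is the localization at the maps $\varepsilon_I$. We regard $M$ as lying over $B$ through $\hat f$.

Let $G\colon M\to Z$ be a functor over $B$ whose restriction $A$ to $\tilde\Lambda$ is multiplicative. By Lemmas 6.2 and 7.1, $G$ is a $p$-right Kan extension of $A$ exactly when

$$G\text{ sends each family }(\varepsilon_1\rho_s\colon S\to1)_{s\in S}\text{ to a }p\text{-product}.\tag{7.2}$$

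These $p$-products exist. So by (II), restriction identifies the functors $G$ satisfying (7.2) with the multiplicative functors on $\tilde\Lambda$.

Suppose (7.2) holds. For a singleton $S$, it says that $G(\varepsilon_1)$ is invertible. For general $S$, it then says that $G|_{\mathbb E}$ is multiplicative. Since $\rho_i\varepsilon_I=\varepsilon_1\rho_i$, each $G(\varepsilon_I)$ is the comparison map between two $p$-products of the same family, and so is invertible.

Conversely, suppose that $G$ inverts all $\varepsilon_I$ and that $G|_{\mathbb E}$ is multiplicative. Then $G|_{\tilde\Lambda}$ is multiplicative and (7.2) holds.

So $\hat f^*$ identifies the multiplicative functors on $\mathbb E$ with the same functors $G$. The composite of the two equivalences is $f^*$. This proves (3) and the first assertion of (2).

Symmetrization is by definition left adjoint to pullback along $\Lambda\to\mathrm{Fin}_*$, and the terminal quasioperad is $\Lambda$ itself. So $f$ exhibits $E_n$ as its symmetrization. The naturality in Theorem A gives the same statement for complete Segal operads. ∎
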